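\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym, mathrsfs}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Rmk}[equation]{Remark}

\newcommand{\bU}{\mathbf U}
\newcommand{\bB}{\mathbf B}
\newcommand{\bz}{\mathbf z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\bp}{\mathbf p}
\newcommand{\UA}{{}_{\mathcal A}\mathbf U^+}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Canonical bases and Gindikin-Karpelevich formula]
{Canonical bases, free monoids and the Gindikin-Karpelevich formula for symmetrizable Kac-Moody algebras}
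\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Lee expanded the Gindikin-Karpelevich product of an untwisted affine Kac-Moody algebra as a sum over the canonical basis. We extend their theorem to every symmetrizable Kac-Moody algebra and every convex order. The main step is to show that, along an imaginary root of negative norm, the semistable elements of the canonical basis form a free monoid on the stable ones. This gives Lusztig data and integral PBW bases in all symmetrizable types. We deduce a Casselman-Shalika formula with monomial coefficients, a description of all root multiplicities, and, in symmetric types, a classification of semi-cuspidal modules of negative norm in terms of cuspidal ones.
\end{abstract}

\maketitle

\section*{Introduction}

The starting point of this paper is a theorem of Kim and Lee \cite{KL}. For a split reductive $p$-adic group, the Gindikin-Karpelevich formula evaluates an integral of the spherical vector as a product over positive roots. Bump and Nakasuji \cite{BuN} and McNamara \cite{McN} expanded this product as a sum over a crystal. For an untwisted affine Kac-Moody algebra $\mathfrak g$, Kim and Lee proved
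\begin{equation}\label{eqn-GK}
\prod_{\alpha\in\Delta^+}\left(\frac{1-q^{-1}\bz^\alpha}{1-\bz^\alpha}\right)^{\mult\alpha}
=\sum_{b\in\bB}(1-q^{-1})^{d(\phi(b))}\bz^{\wt(b)} .
\end{equation}
Here $\bB$ is the canonical basis of the positive part $\bU^+$ of the quantum group, and $\phi$ is its parametrization by the PBW basis of Beck, Chari, Pressley and Nakajima \cite{BCP,BN}. The datum $\phi(b)$ consists of a nonnegative integer for each positive real root, together with a multi-partition. The function $d$ counts the nonzero integers and the distinct parts of each partition.

The exponent has since been described by tableaux in finite types \cite{LS} and by Young walls in type $A_n^{(1)}$ \cite{KLRS}. The parametrization $\phi$ is also available in twisted affine types \cite{BN}, and for all convex orders in affine types \cite{MT}. Beyond affine type, the closest results we know are those of Baumann, Kamnitzer and Tingley \cite{BKT} and of Tingley and Webster \cite{TW}. They decompose an element of the crystal into semistable (or semi-cuspidal) factors, one for each ray of roots, and the number of possible factors is known. These works do not describe the factors on a ray of negative norm, and Tingley and Webster point out the lack of such a description in their introduction. It is exactly what one needs in order to define $d$.

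In this paper we describe these factors in terms of the stable ones. Let $\mathfrak g$ be any symmetrizable Kac-Moody algebra, with any convex order on its roots, and let $\beta$ be an indivisible positive root with $(\beta|\beta)<0$. We prove (Theorem \ref{thm-free}):
\begin{quote}
\emph{If $c_1,\dots,c_k\in\bB$ are stable and their weights are multiples of $\beta$, then the product $c_1\cdots c_k$ contains exactly one semistable element of $\bB$, with coefficient $\pm1$. Every semistable element whose weight is a multiple of $\beta$ arises from exactly one such word.}
\end{quote}
Thus integers, multi-partitions and words correspond to roots of positive, zero and negative norm. We obtain a parametrization $\phi$ of $\bB$ by such data and an integral PBW basis $\{E_\bc\}$ satisfying (Theorem \ref{thm-PBW})
\begin{equation}\label{eqn-PBW}
b\in\pm E_{\phi(b)}+\sum_{\bc\ne\phi(b)}v^{-1}\mathbb Z[v^{-1}]\,E_\bc .
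\end{equation}
Let $d$ of a word be the number of its distinct Lyndon factors. Our main result (Theorem \ref{thm-main}) is that \emph{formula \eqref{eqn-GK} then holds for every symmetrizable Kac-Moody algebra}. For untwisted affine $\mathfrak g$ and the order of \cite{BN}, it agrees term by term with the formula of Kim and Lee (Proposition \ref{prop-compare}). One could produce some exponent satisfying \eqref{eqn-GK} by matching $\bB$ arbitrarily with a PBW basis of the enveloping algebra. The point here, as in \cite{KL}, is the relation \eqref{eqn-PBW}. Our exponent is read off from the structure constants of $\bB$, once the convex order and an ordering of the stable elements are fixed.

We also obtain the Casselman-Shalika formula (Corollary \ref{cor-CS})
\[
\chi(V(\lambda))\,\bz^\rho\prod_{\alpha\in\Delta^+}(1-q^{-1}\bz^{-\alpha})^{\mult\alpha}
=\sum_{(b',b)\in\mathfrak B_\lambda\times\bB_{\mathrm{sf}}}(-q^{-1})^{d(\phi(b))}\bz^{\wt(b')+\rho-\wt(b)},
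\]
where $\mathfrak B_\lambda$ is the crystal of $V(\lambda)$ and $\bB_{\mathrm{sf}}\subset \bB$ is the set of square-free elements. Further applications concern root multiplicities and quiver Hecke algebras.

Several ideas in the proofs come from earlier work. Section 1 is a version, for the canonical basis, of the Harder-Narasimhan decompositions in \cite{BKT,TW}. Defining stability through the coproduct, and factoring dual canonical basis elements accordingly, appears in Baumann's paper \cite{Bau}; compare also the slope factorizations of Negu\c t \cite{Ne}. Recognizing canonical basis elements by their norm is Lusztig's method \cite{Lu,Lu-tight}. Theorem \ref{thm-free} was suggested by two known facts: the Lie algebra $\bigoplus_{k>0}\mathfrak g_{k\beta}$ is free \cite[\S 11.12]{Kac}, and the canonical basis for one vertex with several loops is indexed by compositions \cite{Lu-tight,Boz}. Lyndon words in the simple roots were applied to canonical bases in \cite{Lec,KR}; our alphabet is a different one.

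The results have three limitations. The signs above are $+$ for symmetric Cartan matrices, but we do not determine them in general; they play no role in \eqref{eqn-GK}. The stable elements are characterized and counted, but not listed in a combinatorial model. Finally, in infinite types the $p$-adic integral differs from the product in \eqref{eqn-GK} by a correction factor \cite{BGKP,MPW}, which we do not study.

\section{Semistable Elements of the Canonical Basis}

Let $\mathfrak g$ be a symmetrizable Kac-Moody algebra with simple roots $\alpha_i$ $(i\in I)$, root lattice $Q$, positive cone $Q_+$ and Weyl group $W$. We normalize the invariant form so that $(\alpha_i|\alpha_i)\in2\mathbb Z_{>0}$. Put $\mathcal A=\mathbb Z[v,v^{-1}]$, and let $\mathbf A\subset\mathbb Q(v)$ be the ring of functions regular at $v=\infty$. We order $\mathbb Q(v)$ by the values at large real $v$.

We use the conventions of \cite{Lu}. The $\mathbb Q(v)$-algebra $\bU^+$ has generators $E_i$, integral form $\UA$, and character \cite[33.1.3]{Lu}
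\begin{equation}\label{eqn-char}
\ch\bU^+=\sum_{\nu\in Q_+}\dim\bU^+_\nu\,\bz^\nu=\prod_{\alpha\in\Delta^+}(1-\bz^\alpha)^{-\mult\alpha}.
\end{equation}
Give $\bU^+\otimes\bU^+$ the product
\[ (x_1\otimes x_2)(y_1\otimes y_2)=v^{(\wt x_2|\wt y_1)}x_1y_1\otimes x_2y_2 .\]
The algebra homomorphism $r:\bU^+\to\bU^+\otimes\bU^+$ with $r(E_i)=E_i\otimes1+1\otimes E_i$ is coassociative and preserves the integral forms. Lusztig's symmetric bilinear form satisfies $(x,yy')=(r(x),y\otimes y')$ \cite[Chapter 1]{Lu}.

Let $\mathscr L=\bigoplus_{b\in\bB}\mathbf Ab$. The symbol $\equiv$ denotes congruence modulo $v^{-1}\mathbf A$ for scalars, and modulo $v^{-1}\mathscr L$ for vectors. The canonical basis $\bB$ is a bar-invariant $\mathcal A$-basis of $\UA$, and it is \emph{almost orthonormal}, that is, $(b,b')\equiv\delta_{b,b'}$ \cite[14.2.3]{Lu}. Hence the dual basis $\{b^*\}$ of $\bU^+$ is almost orthonormal too. Write
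\[ b_1\cdots b_k=\sum_{b\in\bB}m^b_{b_1,\dots,b_k}\,b .\]
The structure constant $m^b_{b_1,\dots,b_k}$ is a bar-invariant element of $\mathcal A$, and it is also the coefficient of $b_1^*\otimes\cdots\otimes b_k^*$ in the iterated coproduct of $b^*$. In the symmetric case it lies in $\mathbb N[v,v^{-1}]$ \cite[14.4.13]{Lu}.

The following lemma is standard; compare \cite[14.2.2]{Lu}.

\begin{Lem}\label{lem-norm}
Let $\{e_k\}$ be an almost orthonormal basis of a $\mathbb Q(v)$-space with a symmetric bilinear form, and let $x=\sum f_ke_k$.
\begin{enumerate}
\item The form is positive definite. We have $(x,x)\in\mathbf A$ if and only if all $f_k\in\mathbf A$, and then $(x,x)\equiv\sum f_k(\infty)^2$.
\item If all $f_k\in\mathcal A$ and $(x,x)\equiv1$, then one $f_k$ lies in $\pm1+v^{-1}\mathbb Z[v^{-1}]$ and the others lie in $v^{-1}\mathbb Z[v^{-1}]$.
\item If all $f_k\in\mathcal A$ are bar-invariant and $(x,x)\le f$ for some $f\equiv1$, then $x=0$ or $x=\pm e_k$ for some $k$.
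\end{enumerate}
\end{Lem}

\begin{proof}
Suppose $x\ne0$, and let $n$ be the least integer with $v^{-n}f_k\in\mathbf A$ for all $k$. The value of $v^{-2n}(x,x)$ at $\infty$ is $\sum(v^{-n}f_k)(\infty)^2>0$. This gives (1). The other parts follow because $\mathcal A\cap\mathbf A=\mathbb Z[v^{-1}]$, whose bar-invariant elements are the integers.
\end{proof}

For $x\in\bU^+_\nu$, let $r_\mu(x)$ be the component of $r(x)$ in $\bU^+_\mu\otimes\bU^+_{\nu-\mu}$, and put $L(x)=\{\mu\mid r_\mu(x)\ne0\}$. We have $L(xy)\subset L(x)+L(y)$, and coassociativity gives
\begin{equation}\label{eqn-coass}
\begin{aligned}
(r_\eta\otimes1)r_\mu(x)\ne0\ &\Longrightarrow\ \eta\in L(x),\\
(1\otimes r_\eta)r_\mu(x)\ne0\ &\Longrightarrow\ \mu+\eta\in L(x).
\end{aligned}
\end{equation}
For $\theta\in\operatorname{Hom}(Q,\mathbb R)$, let $\bU^\theta$ be the span of the homogeneous $x$ such that $\theta\le0$ on $L(x)$, and put
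\[ \bU^\theta_{\mathrm{ss}}=\bigoplus_{\theta(\nu)=0}\bU^\theta_\nu .\]
Both are subalgebras of $\bU^+$. Note that $\bU^\theta$ is the orthogonal complement of $\sum_{\theta(\mu)>0}\bU^+_\mu\bU^+$.

\begin{Lem}\label{lem-char}
We have
\[ \ch\bU^\theta=\prod_{\alpha\in\Delta^+,\ \theta(\alpha)\le0}(1-\bz^\alpha)^{-\mult\alpha}.\]
Consequently $\ch\bU^\theta_{\mathrm{ss}}$ is the same product taken over $\theta(\alpha)=0$.
\end{Lem}

\begin{proof}
We work in heights at most $N$, for an arbitrary $N$. Replace $\theta$ by a generic functional close to $\theta-\epsilon\hgt$, with $\epsilon>0$ small. This does not change the set of $\mu\in Q_+$ of height at most $N$ with $\theta(\mu)>0$. So we may assume that $\theta$ is injective on $Q$.

Let $\mathbf V_\mu$ consist of the $x\in\bU^+_\mu$ with $\theta\le\theta(\mu)$ on $L(x)$. We claim that multiplication $\mathbf V\otimes\bU^\theta\to\bU^+$ is bijective. For $x\in\mathbf V_\mu$ and homogeneous $y\in\bU^\theta$, the equality $r(xy)=r(x)r(y)$ gives
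\[ r_\mu(xy)=x\otimes y,\qquad r_{\mu'}(xy)=0\quad\text{if }\theta(\mu')>\theta(\mu).\]
Injectivity follows by considering, in a nonzero element of $\bigoplus_\mu\mathbf V_\mu\otimes\bU^\theta_{\nu-\mu}$, the nonzero component with the largest $\theta(\mu)$. For surjectivity, take $0\ne u\in\bU^+_\nu$ and let $\mu$ maximize $\theta$ on $L(u)$. By \eqref{eqn-coass}, $r_\mu(u)\in\mathbf V_\mu\otimes\bU^\theta_{\nu-\mu}$. Subtracting from $u$ the image of this tensor under multiplication leaves either $0$ or an element with a smaller maximum. Only finitely many $\mu$ can occur, so the claim follows.

Thus $\log\ch\mathbf V+\log\ch\bU^\theta=\log\ch\bU^+$. The first term is supported on $\theta>0$ and the second on $\theta<0$. Comparison with \eqref{eqn-char} finishes the proof.
\end{proof}

\begin{Lem}\label{lem-mono}
Suppose that $\theta(\alpha)\le0$ implies $\theta'(\alpha)\le0$ for all $\alpha\in\Delta^+$ of height at most $\hgt\nu$. Then $\bU^\theta_\nu\subset\bU^{\theta'}_\nu$.
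\end{Lem}

\begin{proof}
For $0\le s\le1$ put $\theta_s=(1-s)\theta+s\theta'$ and
\[ V_s=\bU^{\theta_s}_\nu=\{x\in\bU^+_\nu\mid r_\mu(x)=0\text{ whenever }\theta_s(\mu)>0\}.\]
Finitely many $\mu$ are involved. Hence $V_s$ is locally constant outside a finite set, and $V_{s'}\subset V_s$ for all $s'$ close to $s$. By hypothesis, the set of positive roots of height at most $\hgt\nu$ with $\theta_s\le0$ grows with $s$. So $\dim V_s$ is weakly increasing by Lemma \ref{lem-char}. It follows that $V_{s'}=V_s$ for $s'$ slightly larger than $s$, and therefore $V_0\subset V_1$.
\end{proof}

Let $\Delta^+_{\min}$ be the set of positive roots that are indivisible in $Q$. Each positive root is a multiple of exactly one of them \cite[Chapter 5]{Kac}. We use the description of convex orders by hyperplanes from \cite[\S1.2]{TW}.

\begin{Def}
A total order $\prec$ on $\Delta^+_{\min}$ is \emph{convex} if for every $\beta\in\Delta^+_{\min}$ and every $N$ there is $\theta\in\operatorname{Hom}(Q,\mathbb R)$ such that $\theta(\beta)=0$ and, for all $\gamma\in\Delta^+_{\min}$ of height at most $N$,
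\[ \theta(\gamma)>0\ \text{ if }\gamma\prec\beta,\qquad\theta(\gamma)<0\ \text{ if }\gamma\succ\beta .\]
We say that such a $\theta$ is \emph{adapted} to $(\beta,N)$.
\end{Def}

Convex orders exist. For an injective homomorphism $\eta:Q\to\mathbb R$, order the roots by decreasing slope $\eta(\beta)/\hgt\beta$ and take $\theta=\eta-(\eta(\beta)/\hgt\beta)\hgt$.

From now on we fix a convex order. For $\beta\in\Delta^+_{\min}$, define $\bU[\beta]=\bigoplus_{n\ge0}\bU[\beta]_n$ by $\bU[\beta]_n=\bU^\theta_{n\beta}$, where $\theta$ is adapted to $(\beta,N)$ and $N\ge n\hgt\beta$. By Lemma \ref{lem-mono} this does not depend on $\theta$. By Lemma \ref{lem-char}, $\bU[\beta]$ agrees with $\bU^\theta_{\mathrm{ss}}$ in heights at most $N$. It is therefore a subalgebra, and
\begin{equation}\label{eqn-ray}
\ch\bU[\beta]=\prod_{k\ge1}(1-\bz^{k\beta})^{-\mult k\beta}.
\end{equation}
For $x\in\bU[\beta]$ of height at most $N$, \eqref{eqn-coass} shows that
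\begin{equation}\label{eqn-closed}
r_\mu(x)\in\bU[\beta]\otimes\bU[\beta]\qquad\text{whenever }\theta(\mu)=0 .
\end{equation}

Fix $\nu\in Q_+$, and let $\gamma_1\prec\cdots\prec\gamma_p$ be the elements of $\Delta^+_{\min}$ of height at most $N=\hgt\nu$. A \emph{type} is a tuple $\ba\in\mathbb N^p$ with $\sum a_j\gamma_j=\nu$. We order types lexicographically. Put
\[ \bU(\ba)=\bU[\gamma_1]_{a_1}\cdots\bU[\gamma_p]_{a_p},\]
and let $r_\ba$ be the component of the iterated coproduct in $\bigotimes_j\bU^+_{a_j\gamma_j}$.

\begin{Prop}\label{prop-orth}
For $x_j\in\bU[\gamma_j]_{a_j}$ we have
\[ r_\ba(x_1\cdots x_p)=x_1\otimes\cdots\otimes x_p,\qquad r_{\ba'}(x_1\cdots x_p)=0\quad\text{if }\ba'>\ba .\]
The map $r_\ba$ is an isometry of $\bU(\ba)$ onto $\bigotimes_j\bU[\gamma_j]_{a_j}$, and $\bU^+_\nu$ is the orthogonal direct sum of the spaces $\bU(\ba)$.
\end{Prop}

\begin{proof}
Let $\theta_j$ be adapted to $(\gamma_j,N)$, and put $y=x_{j+1}\cdots x_p$. For $k>j$ and small $\epsilon>0$, Lemma \ref{lem-mono} applies to $\theta_k$ and $\theta'=\theta_j+\epsilon\hgt$, and gives $x_k\in\bU^{\theta'}$. Hence $y\in\bU^{\theta'}$, and $\theta_j<0$ on $L(y)\setminus\{0\}$. Since $\theta_j\le0$ on $L(x_j)$, only the term $1\otimes y$ of $r(y)$ contributes to $r_{n\gamma_j}(x_jy)$. This component is thus $x_j\otimes y$ for $n=a_j$, and $0$ for $n>a_j$. Taking $j=1,2,\dots$ in turn proves the two formulas.

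Since $(x,y_1\cdots y_p)=(r_{\ba'}(x),y_1\otimes\cdots\otimes y_p)$ for $y_j\in\bU[\gamma_j]_{a'_j}$, the formulas imply the isometry and the orthogonality. The dimensions add up to $\dim\bU^+_\nu$ by \eqref{eqn-char} and \eqref{eqn-ray}.
\end{proof}

\begin{Def}
Put $\bB[\beta]=\{b\in\bB\mid b^*\in\bU[\beta]\}$. Its elements are called \emph{semistable}, and we write $\deg b=n$ when $\wt(b)=n\beta$. An element $c\ne1$ of $\bB[\beta]$ is \emph{stable} if $m^c_{a,b}=0$ for all $a,b\in\bB[\beta]\setminus\{1\}$. We denote the set of stable elements by $\mathbf S[\beta]$.
\end{Def}

\begin{Prop}\label{prop-factor}\hfill
\begin{enumerate}
\item The set $\{b^*\mid b\in\bB[\beta]\}$ is a basis of $\bU[\beta]$.
\item For $b\in\bB$ of weight $\nu$, let $\ba(b)$ be the largest type $\ba$ with $r_\ba(b^*)\ne0$. Then
\[ r_{\ba(b)}(b^*)=\pm\, b_{\gamma_1}^*\otimes\cdots\otimes b_{\gamma_p}^*\qquad\text{with }b_{\gamma_j}\in\bB[\gamma_j].\]
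\item Put $b_\beta=1$ for the remaining $\beta$. The map $b\mapsto(b_\beta)$ is a bijection from $\bB$ onto the set of families in $\prod_\beta\bB[\beta]$ with almost all members equal to $1$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $F_{\le\ba}=\bigoplus_{\ba'\le\ba}\bU(\ba')$, and define $F_{<\ba}$ likewise. By Proposition \ref{prop-orth}, the restriction of $r_\ba$ to $F_{\le\ba}$ is the orthogonal projection onto $\bU(\ba)$ followed by an isometry. Its kernel is $F_{<\ba}$, and
\begin{equation}\label{eqn-contract}
(r_\ba x,r_\ba x)\le(x,x)\qquad\text{for }x\in F_{\le\ba}.
\end{equation}
We show by downward induction that $F_{\le\ba}$ is spanned by elements $b^*$. This is clear for the largest type. Assume it for $\ba$, and let $b^*\in F_{\le\ba}$. The coefficients of $r_\ba(b^*)$ are structure constants. By \eqref{eqn-contract} and Lemma \ref{lem-norm}(3), $r_\ba(b^*)$ is $0$ or $\pm b_1^*\otimes\cdots\otimes b_p^*$. Two different elements $b,b'$ cannot give the same nonzero tensor up to sign, since \eqref{eqn-contract} for $x=b^*\pm b'^*$ would give $4\le2$ at $v=\infty$. So the nonzero images are linearly independent, and $F_{<\ba}$ is spanned by the $b^*\in F_{\le\ba}$ with image $0$. This completes the induction.

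The $b^*\in F_{\le\ba}$ with nonzero image are those with $\ba(b)=\ba$, and their images form a basis of $\bigotimes_j\bU[\gamma_j]_{a_j}$. In particular, each $b_j$ above is semistable. All tensors $b_1^*\otimes\cdots\otimes b_p^*$ with $b_j\in\bB[\gamma_j]$ of degree $a_j$ lie in this space and are linearly independent, so each occurs exactly once. This proves (2) and (3). Types with one nonzero entry give (1).
\end{proof}

Let $\pi_\beta:\bigoplus_n\bU^+_{n\beta}\to\bU[\beta]$ be the orthogonal projection. It is an algebra homomorphism, because \eqref{eqn-closed} gives, for $u\in\bU[\beta]$,
\[ (xy,u)=(x\otimes y,r(u))=(\pi_\beta x\otimes\pi_\beta y,r(u))=(\pi_\beta(x)\pi_\beta(y),u).\]
For $b\in\bB$ we define
\[ E_b=\pi_{\gamma_1}(b_{\gamma_1})\cdots\pi_{\gamma_p}(b_{\gamma_p}).\]
For $b$ of weight in $\mathbb N\beta$, we have $\pi_\beta(b)=E_b$ if $b\in\bB[\beta]$, and $\pi_\beta(b)=0$ otherwise. The set $\{E_b\mid b\in\bB[\beta]\}$ is the basis of $\bU[\beta]$ dual to the one in Proposition \ref{prop-factor}(1), so it is almost orthonormal. Applying $\pi_\beta$ to a product, we get
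\begin{equation}\label{eqn-mult}
E_aE_b=\sum_{c\in\bB[\beta]}m^c_{a,b}E_c\qquad\text{for }a,b\in\bB[\beta].
\end{equation}

\begin{Prop}\label{prop-tri}
The set $\{E_b\mid b\in\bB\}$ is an $\mathcal A$-basis of $\UA$, and
\[ b\in\pm E_b+\sum_{\ba(b')>\ba(b)}v^{-1}\mathbb Z[v^{-1}]\,E_{b'},\]
where the sign is that of Proposition \ref{prop-factor}(2) and $b'$ has the same weight as $b$.
\end{Prop}

\begin{proof}
By Propositions \ref{prop-orth} and \ref{prop-factor}, the elements $E_b^*=b_{\gamma_1}^*\cdots b_{\gamma_p}^*$ form the basis dual to $\{E_b\}$, and $(E_b^*,E_b^*)\equiv1$. Moreover $E_b^*\in\pm b^*+F_{<\ba(b)}$, and $F_{<\ba(b)}$ is spanned by the $c^*$ with $\ba(c)<\ba(b)$. The coefficient of $c^*$ in $E_b^*$ is
\[ (E_b^*,c)=(b_{\gamma_1}^*\otimes\cdots\otimes b_{\gamma_p}^*,\,r_{\ba(b)}(c)),\]
which lies in $\mathcal A$ because $r$ preserves the integral forms. By Lemma \ref{lem-norm}(2), it lies in $v^{-1}\mathbb Z[v^{-1}]$ for $c\ne b$. The formula now follows from $c=\sum_b(E_b^*,c)E_b$. The transition matrix is triangular over $\mathcal A$ with diagonal entries $\pm1$, so $\{E_b\}$ is an $\mathcal A$-basis.
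\end{proof}

\section{Gindikin-Karpelevich Formula}

We determine $\bB[\beta]$ according to the sign of $(\beta|\beta)$. When $(\beta|\beta)\ge0$ we use the automorphisms $T_i=T''_{i,1}$. Let $K$ and $K'$ be the orthogonal complements of $E_i\bU^+$ and $\bU^+E_i$ in $\bU^+$. They are subalgebras, and $T_i$ restricts to an isometric isomorphism $K\to K'$. It acts on weights by $s_i$ and maps $K\cap\UA$ onto $K'\cap\UA$. See \cite[37.1.3, 38.1.6, 38.2.1, \S41.1]{Lu}.

\begin{Lem}\label{lem-reflect}
If $\theta(\alpha_i)>0$, then $T_i(\bU^\theta_{\mathrm{ss}})=\bU^{\theta\circ s_i}_{\mathrm{ss}}$. If $\theta(\alpha_i)<0$, the same holds with $T_i^{-1}$ in place of $T_i$. These isomorphisms preserve the bilinear form and the intersections with $\UA$.
\end{Lem}

\begin{proof}
The second case is the inverse of the first. Let $\theta(\alpha_i)>0$ and $\theta(\nu)=0$. Since $\bU^+=K\oplus E_i\bU^+=\sum_nE_i^nK$, we have
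\[ \sum_{\theta(\mu)>0}\bU^+_\mu\bU^+=\sum_{\theta(\mu)>0}\bU^+_\mu K=E_i\bU^++\sum_{\theta(\mu)>0}K_\mu K .\]
So $\bU^\theta_\nu$ is the orthogonal complement in $K_\nu$ of $\sum K_\mu K_\eta$, where $\mu+\eta=\nu$ and $\theta(\mu)>0>\theta(\eta)$. The functional $\theta'=\theta\circ s_i$ is negative on $\alpha_i$. The same argument, with left and right exchanged, shows that $\bU^{\theta'}_{s_i\nu}$ is the orthogonal complement in $K'_{s_i\nu}$ of $\sum K'_\mu K'_\eta$, where $\mu+\eta=s_i\nu$ and $\theta'(\mu)>0>\theta'(\eta)$. The isometric isomorphism $T_i:K\to K'$ carries one description to the other.
\end{proof}

\begin{Prop}\label{prop-real}
Assume that $(\beta|\beta)>0$. Then $\bB[\beta]$ has one element $b_n$ in each degree $n\ge0$. Writing $E_\beta=E_{b_1}$, we have $E_{b_n}=\pm E_\beta^{(n)}$, where the divided power is taken with respect to $v^{(\beta|\beta)/2}$.
\end{Prop}

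\begin{proof}
The first assertion follows from \eqref{eqn-ray}. The functionals adapted to $(\beta,n\hgt\beta)$ form a nonempty open subset of $\beta^\perp$, so one of them has kernel $\mathbb Z\beta$. Move $\beta$ to a simple root $\alpha_i$ by simple reflections that lower the height. Lemma \ref{lem-reflect} applies at each step, and yields an algebra homomorphism $T$ from $\mathbb Q(v)[E_i]$ whose image agrees with $\bU[\beta]$ in degrees at most $n$. For $k\le n$, both $T(E_i^{(k)})$ and $E_{b_k}$ generate the $\mathcal A$-module $\bU[\beta]_k\cap\UA$, so they differ by a unit $\pm v^l$. Both have norm $\equiv1$, so $l=0$.
\end{proof}

Let $\mathcal P(n)$ be the set of $n$-tuples of partitions, and let $\Lambda$ be the ring of symmetric functions over $\mathbb Q(v)$. For $\bp\in\mathcal P(n)$, let $s_\bp\in\Lambda^{\otimes n}$ be the corresponding product of Schur functions.

Suppose for the moment that $\mathfrak g$ is affine, twisted or not, with $I=\{0,\dots,n\}$ numbered as in \cite{BN} and with minimal imaginary root $\delta$. Let $(i_k)_{k\in\mathbb Z}$ be the doubly infinite reduced word of \cite[\S3.1]{BN}. Put $\beta_k=w_k\alpha_{i_k}$, where
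\[
\begin{array}{lll}
w_k=s_{i_0}s_{i_{-1}}\cdots s_{i_{k+1}},\quad&X_k=T_{i_0}^{-1}T_{i_{-1}}^{-1}\cdots T_{i_{k+1}}^{-1}(E_{i_k})\quad&\text{for }k\le0,\\[2pt]
w_k=s_{i_1}s_{i_2}\cdots s_{i_{k-1}},&X_k=T_{i_1}T_{i_2}\cdots T_{i_{k-1}}(E_{i_k})&\text{for }k>0 .
\end{array}
\]
The $\beta_k$ are the positive real roots. Modulo $\mathbb Q\delta$, the root $\beta_k$ is a nonnegative combination of $\alpha_1,\dots,\alpha_n$ if $k\le0$, and a nonpositive one if $k>0$. The order
\begin{equation}\label{eqn-order}
\beta_0\prec\beta_{-1}\prec\cdots\prec\delta\prec\cdots\prec\beta_2\prec\beta_1
\end{equation}
is convex. Indeed, for $\delta$ we may take any $\theta$ with $\theta(\delta)=0$ that is positive on $\alpha_1,\dots,\alpha_n$. For $\beta_k$ we take $-\xi\circ w_k^{-1}$ if $k\le0$ and $\xi\circ w_k^{-1}$ if $k>0$, where $\xi(\alpha_j)=1$ for $j\ne i_k$ and $\xi(\alpha_{i_k})=0$.

\begin{Thm}\cite[Theorem 3.13]{BN}\label{thm-BN}
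For affine $\mathfrak g$ there is an algebra homomorphism $\Lambda^{\otimes n}\to\bU^+$, $s_\bp\mapsto S_\bp$, with the following properties. The weight of $S_\bp$ is $\sum_id_i|\bp^{(i)}|\,\delta$ for certain positive integers $d_i$. For $\bc=((c_k),\bp)$, with $(c_k)\in\mathbb N^{\mathbb Z}$ finitely supported, the element
\[ X(\bc)=X_0^{(c_0)}X_{-1}^{(c_{-1})}\cdots S_\bp\cdots X_2^{(c_2)}X_1^{(c_1)} \]
lies in $\UA$. There is a bijection $\bc\mapsto b(\bc)$ onto $\bB$ such that $X(\bc)\equiv b(\bc)$.
\end{Thm}

A different normalization of the invariant form only replaces $v$ by a power of $v$ in this theorem. We now return to an arbitrary $\mathfrak g$.

\begin{Prop}\label{prop-iso}
Assume that $(\beta|\beta)=0$. There are an integer $n=n_\beta$, a bijection $\bp\mapsto b_\bp$ from $\mathcal P(n)$ onto $\bB[\beta]$, and an algebra isomorphism $\psi_\beta:\Lambda^{\otimes n}\to\bU[\beta]$ such that $\psi_\beta(s_\bp)=\pm E_{b_\bp}$. We have $\deg b_\bp=\sum_id_i|\bp^{(i)}|$ for certain positive integers $d_i$.
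\end{Prop}

\begin{proof}
We first construct an algebra isomorphism $\Lambda^{\otimes n}\to\bU[\beta]$, $s_\bp\mapsto P_\bp$, such that the $P_\bp$ lie in $\UA$, have the stated degrees and are almost orthonormal.

Suppose that $\mathfrak g$ is affine with the order \eqref{eqn-order}, and let $\theta$ be the functional given above for $\delta$. Let $b=b(\bc)\in\bB[\delta]$. If some $c_k$ is nonzero, then $X(\bc)\in\bU^+_\mu\bU^+$ for some $\mu$ with $\theta(\mu)>0$. This gives $(X(\bc),b^*)=0$, contrary to $X(\bc)\equiv b$. Hence $\bB[\delta]\subset\{b(0,\bp)\}$. By Theorem \ref{thm-BN}, \eqref{eqn-char} and \eqref{eqn-ray}, the two sets have equally many elements of each weight, so they coincide. Now $\pi_\delta$ preserves $\UA$ and $\mathscr L$ by Proposition \ref{prop-tri}. So the elements $P_\bp=\pi_\delta(S_\bp)\equiv E_{b(0,\bp)}$ have the required properties.

In general, by \cite[Proposition 5.7]{Kac}, there is $w\in W$ such that $w\beta$ is the minimal imaginary root $\delta$ of an affine subdiagram $J=\{0,\dots,n\}$. Let $W_0$ be the finite group generated by $s_1,\dots,s_n$, and fix a reduced word for each element of $W_0w$. Given $N$, choose $\theta$ adapted to $(\beta,N)$ with kernel $\mathbb Z\beta$. It vanishes on no real root. Hence there is $w'\in W_0w$ such that $\theta'=\theta\circ w'^{-1}$ is positive on $\alpha_1,\dots,\alpha_n$. The kernel of $\theta'$ is $\mathbb Z\delta$, so $\bU^{\theta'}_{\mathrm{ss}}$ is the algebra $\bU_J[\delta]$ treated in the previous paragraph. Lemma \ref{lem-reflect} applies at each letter of the word for $w'$, and gives an isomorphism $T:\bU_J[\delta]\to\bU^\theta_{\mathrm{ss}}$ that preserves the form and integrality. Only finitely many products $T$ of the $T_i^{\pm1}$ can arise, so one of them arises for arbitrarily large $N$. It maps $\bU_J[\delta]$ onto $\bU[\beta]$, and we take $P_\bp=T\pi_\delta(S_\bp)$.

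By Lemma \ref{lem-norm}(2), there are a bijection $\bp\mapsto b_\bp$ and signs $\epsilon_\bp$ with $P_\bp\equiv\epsilon_\bp E_{b_\bp}$. The bases $\{P_\bp\}$ and $\{\epsilon_\bp E_{b_\bp}\}$ span the same $\mathbf A$-module, which is a ring because the $s_\bp$ have integer structure constants. Hence the structure constants of the second basis lie in $\mathbf A$ and are congruent to those of the first. By \eqref{eqn-mult} they are bar-invariant elements of $\mathcal A$, so they are integers, and the congruences are equalities. We put $\psi_\beta(s_\bp)=\epsilon_\bp E_{b_\bp}$.
\end{proof}

We come to the roots of negative norm, which cannot be moved into a finite or affine subdiagram. Here we use the twisted product on $\bU^+\otimes\bU^+$: moving one nonconstant homogeneous element of $\bU[\beta]$ past another produces a negative power of $v$.

\begin{Thm}\label{thm-free}
Assume that $(\beta|\beta)<0$. For $a,b\in\bB[\beta]$ there is a unique element $a\star b\in\bB[\beta]$ such that
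\begin{equation}\label{eqn-star}
E_aE_b=\pm E_{a\star b}.
\end{equation}
With this product, $\bB[\beta]$ is the free monoid on the set $\mathbf S[\beta]$ of stable elements.
\end{Thm}

\begin{proof}
All indices in this proof run over $\bB[\beta]$. Using \eqref{eqn-closed}, write
\[ \sum_{k\ge0}r_{k\beta}(E_c)=\sum_{c_1,c_2}g_c^{c_1,c_2}E_{c_1}\otimes E_{c_2}.\]
We prove \eqref{eqn-star} by induction on $n=\deg a+\deg b$. It is trivial if $a=1$ or $b=1$. Assume that it holds in total degrees less than $n$. If $\deg c<n$, then
\begin{equation}\label{eqn-lower}
(E_{c_1}E_{c_2},E_c)\equiv m^c_{c_1,c_2}\in\{0,\pm1\}\qquad\text{and}\qquad g_c^{c_1,c_2}\equiv m^c_{c_1,c_2}.
\end{equation}
The first congruence follows from the induction hypothesis, \eqref{eqn-mult} and almost orthonormality. For the second, note that the numbers $(E_{c_1}\otimes E_{c_2},r(E_c))=(E_{c_1}E_{c_2},E_c)$ are obtained from the $g_c^{c_1,c_2}$ by applying the Gram matrix of $\{E_{c_1}\otimes E_{c_2}\}$. This matrix and its inverse are congruent to the identity.

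Let $a,b,a',b'$ be different from $1$, with $\deg a+\deg b=\deg a'+\deg b'=n$ and $\deg a\le\deg a'$. We compute
\[ (E_aE_b,E_{a'}E_{b'})=(r(E_a)r(E_b),E_{a'}\otimes E_{b'}).\]
Let $\theta$ be adapted to $(\beta,n\hgt\beta)$. A product $r_\mu(E_a)r_{\mu'}(E_b)$ can contribute only if $\theta(\mu)\le0$, $\theta(\mu')\le0$ and $\theta(\mu+\mu')=0$. Then $\theta(\mu)=\theta(\mu')=0$, and \eqref{eqn-closed} applies. So the inner product equals
\[
\sum_{a_1,a_2,b_1,b_2}v^{(\beta|\beta)\deg a_2\deg b_1}\,g_a^{a_1,a_2}\,g_b^{b_1,b_2}\,(E_{a_1}E_{b_1},E_{a'})\,(E_{a_2}E_{b_2},E_{b'}).
\]
Each of $a,b,a',b'$ has degree less than $n$, so the last four factors lie in $\mathbf A$ by \eqref{eqn-lower}. In a nonzero term we have
\[ \deg b_1-\deg a_2=\deg a'-\deg a\ge0 .\]
If $a_2\ne1$, the exponent of $v$ is therefore negative, and the term is $\equiv0$. If $a_2=1$, then $a_1=a$, and the last factor is $\equiv\delta_{b_2,b'}$. Writing $c=b_1$, we obtain
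\begin{equation}\label{eqn-key}
(E_aE_b,E_{a'}E_{b'})\equiv\sum_cm^{a'}_{a,c}\,m^b_{c,b'} .
\end{equation}
For $(a',b')=(a,b)$ only $c=1$ contributes, so $(E_aE_b,E_aE_b)\equiv1$. Now \eqref{eqn-mult} and Lemma \ref{lem-norm}(3) give \eqref{eqn-star}. This completes the induction, and shows that \eqref{eqn-key} holds for all $n$.

The product $\star$ is associative because $\bU[\beta]$ is. Degrees add, and $1$ is the only element of degree $0$. By \eqref{eqn-mult}, the irreducible elements of this monoid are the stable ones, so $\mathbf S[\beta]$ generates it. For freeness we argue as in Levi's criterion \cite{Levi}. Suppose that $a\star b=a'\star b'$, with $a,a'$ stable and $\deg a\le\deg a'$. If one of $b,b'$ is $1$, then so is the other, and $a=a'$. Otherwise the left side of \eqref{eqn-key} is $\equiv\pm1$, so there is $c$ with
\[ a'=a\star c\qquad\text{and}\qquad b=c\star b'.\]
Since $a'$ is stable, $c=1$. Thus $a=a'$ and $b=b'$ in both cases. By induction on the degree, factorization into stable elements is unique.
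\end{proof}

Since $\pi_\beta(c_1\cdots c_k)=E_{c_1}\cdots E_{c_k}=\pm E_{c_1\star\cdots\star c_k}$, Theorem \ref{thm-free} gives the statement displayed in the introduction.

We now combine the three cases. For $\beta\in\Delta^+_{\min}$, define a set $\mathscr C_\beta$, and an element $E_\beta(\bc_\beta)$ for each $\bc_\beta\in\mathscr C_\beta$, by the following table.
\[
\begin{array}{c|c|c|c}
(\beta|\beta)&\mathscr C_\beta&\bc_\beta&E_\beta(\bc_\beta)\\ \hline
>0&\mathbb N&n&E_\beta^{(n)}\\
=0&\mathcal P(n_\beta)&\bp&\psi_\beta(s_\bp)\\
<0&\text{words in }\mathbf S[\beta]&(c_1,\dots,c_k)&E_{c_1}\cdots E_{c_k}
\end{array}
\]
Let $\mathscr C$ be the set of families $\bc=(\bc_\beta)$ in which almost all members are zero or empty. Put $E_\bc=\prod_\beta E_\beta(\bc_\beta)$, the product being taken in increasing order.

\begin{Thm}\label{thm-PBW}
The set $\{E_\bc\mid\bc\in\mathscr C\}$ is an $\mathcal A$-basis of $\UA$. There is a unique bijection $\phi:\bB\to\mathscr C$ such that
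\[ b\in\pm E_{\phi(b)}+\sum_{\ba(b')>\ba(b)}v^{-1}\mathbb Z[v^{-1}]\,E_{\phi(b')}.\]
If the Cartan matrix is symmetric, the $\psi_\beta$ can be chosen so that all the signs are $+$.
\end{Thm}

\begin{proof}
Propositions \ref{prop-real} and \ref{prop-iso} and Theorem \ref{thm-free} identify $\bB[\beta]$ with $\mathscr C_\beta$. Composing with Proposition \ref{prop-factor}(3), we get a bijection $\phi$ with $E_{\phi(b)}=\pm E_b$, and Proposition \ref{prop-tri} applies. The congruence $b\equiv\pm E_{\phi(b)}$ determines $\phi$. In the symmetric case, positivity of the structure constants makes the signs in Propositions \ref{prop-factor} and \ref{prop-real} and in \eqref{eqn-star} positive. It also shows that the $E_{b_\bp}$ have the same structure constants as the $s_\bp$, so we may take $\psi_\beta(s_\bp)=E_{b_\bp}$.
\end{proof}

For each $\beta$ of negative norm, fix any total order on $\mathbf S[\beta]$. A \emph{Lyndon word} is a nonempty word that is lexicographically smaller than each of its proper nonempty suffixes. By the Chen-Fox-Lyndon theorem \cite[Theorem 5.1.5]{Lo}, every word is in exactly one way a concatenation of a weakly decreasing sequence of Lyndon words, called its Lyndon factors.

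\begin{Def}
For $\bc\in\mathscr C$ we put $d(\bc)=\sum_\beta d(\bc_\beta)$, where
\begin{enumerate}
\item for an integer $n$, we have $d(n)=1$ if $n>0$, and $d(0)=0$;
\item for a multi-partition $\bp$, the number $d(\bp)$ counts the pairs $(i,k)$ such that $k$ is a part of $\bp^{(i)}$;
\item for a word, $d$ is the number of its distinct Lyndon factors.
\end{enumerate}
We call $b\in\bB$ a \emph{root element} if $\phi(b)$ has exactly one nontrivial member, and this member is the integer $1$, a multi-partition with a single part, or a Lyndon word. Let $\mathbf R$ be the set of root elements.
\end{Def}

\begin{Rmk}
The number $d(\phi(b))$ does not depend on the choices made in Proposition \ref{prop-iso}. Indeed, by the Pieri rule, $b_\bp$ is stable exactly when $\bp$ is a single box. Since $d(\bp)$ is the number of removable boxes of $\bp$, the same rule gives
\[ d(\bp)=\#\{(c,b')\in\mathbf S[\beta]\times\bB[\beta]\mid m^{b_\bp}_{c,b'}\ne0\}.\]
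\end{Rmk}

\begin{Thm}\label{thm-main}
Let $\mathfrak g$ be a symmetrizable Kac-Moody algebra with a convex order. For each nonzero $\alpha\in Q_+$ there are exactly $\mult\alpha$ root elements of weight $\alpha$, and
\[
\prod_{\alpha\in\Delta^+}\left(\frac{1-q^{-1}\bz^\alpha}{1-\bz^\alpha}\right)^{\mult\alpha}
=\sum_{b\in\bB}(1-q^{-1})^{d(\phi(b))}\bz^{\wt(b)} .
\]
\end{Thm}

\begin{proof}
Split each integer in $\phi(b)$ into ones, each multi-partition into its parts, and each word into its Lyndon factors. By Theorem \ref{thm-PBW}, this gives a bijection $b\mapsto(n_\xi(b))_{\xi\in\mathbf R}$ from $\bB$ onto the set of finitely supported functions $\mathbf R\to\mathbb N$. It satisfies
\begin{equation}\label{eqn-multiset}
\wt(b)=\sum_{\xi\in\mathbf R}n_\xi(b)\wt(\xi),\qquad d(\phi(b))=\#\{\xi\in\mathbf R\mid n_\xi(b)>0\}.
\end{equation}
Hence $\ch\bU^+=\prod_{\xi\in\mathbf R}(1-\bz^{\wt(\xi)})^{-1}$. Comparing with \eqref{eqn-char}, by induction on the height, we obtain the first assertion. By \eqref{eqn-multiset} again,
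\[
\sum_{b\in\bB}(1-q^{-1})^{d(\phi(b))}\bz^{\wt(b)}
=\prod_{\xi\in\mathbf R}\Big(1+(1-q^{-1})\sum_{n\ge1}\bz^{n\wt(\xi)}\Big)
=\prod_{\xi\in\mathbf R}\frac{1-q^{-1}\bz^{\wt(\xi)}}{1-\bz^{\wt(\xi)}},
\]
and the formula follows from the first assertion.
\end{proof}

It remains to check that this theorem contains the one of Kim and Lee.

\begin{Prop}\label{prop-compare}
Let $\mathfrak g$ be affine with the order \eqref{eqn-order}, and label $\bB[\delta]$ by $b_\bp=b(0,\bp)$ as in the proof of Proposition \ref{prop-iso}. Then $\phi(b(\bc))=\bc$ for all $\bc$. In particular, for untwisted $\mathfrak g$ the maps $\phi$ and $d$ are those of \cite{KL}.
\end{Prop}

\begin{proof}
Let $\theta$ be the functional given after \eqref{eqn-order} for $\beta_k$. It is positive on $\beta_0,\dots,\beta_{k+1}$ if $k\le0$, and negative on $\beta_1,\dots,\beta_{k-1}$ if $k>0$. Applying Lemma \ref{lem-reflect} along the word for $w_k$, we find $\bU[\beta_k]=\mathbb Q(v)[X_k]$. As in the proof of Proposition \ref{prop-real}, it follows that $X_k^{(n)}=\pm E_{\beta_k}^{(n)}$. Now let $b=\phi^{-1}(\bc)$. Proposition \ref{prop-factor}(2) gives
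\[ (X(\bc),b^*)=\pm(S_\bp,b_\delta^*)\prod_k(X_k^{(c_k)},b_{\beta_k}^*)\equiv\pm1 .\]
Since $X(\bc)\equiv b(\bc)$, we conclude that $b=b(\bc)$.
\end{proof}

\section{Casselman-Shalika Formula}

Let $\lambda$ be a dominant integral weight. We write $\chi(V(\lambda))$ and $\mathfrak B_\lambda$ for the character and the crystal of the irreducible module $V(\lambda)$, and $\rho$ for a weight with value $1$ on every simple coroot. With $\phi$ and $d$ available, the definition of the polynomials $H_{\lambda+\rho}(\mu;q)$ in \cite{KL} makes sense for every symmetrizable $\mathfrak g$:
\[
\sum_{\mu\in Q_+}H_{\lambda+\rho}(\mu;q)\,\bz^{\lambda+\rho-\mu}
=\sum_{w\in W}(-1)^{\ell(w)}\sum_{b\in\bB}(1-q^{-1})^{d(\phi(b))}\bz^{w(\lambda+\rho)-\wt(b)}.
\]
Call $b\in\bB$ \emph{square-free} if $n_\xi(b)\le1$ for all $\xi\in\mathbf R$, and let $\bB_{\mathrm{sf}}$ be the set of such elements.

\begin{Cor}\label{cor-CS}
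We have
\begin{align*}
\sum_{\mu\in Q_+}H_{\lambda+\rho}(\mu;q)\,\bz^{\lambda+\rho-\mu}
&=\chi(V(\lambda))\,\bz^\rho\prod_{\alpha\in\Delta^+}(1-q^{-1}\bz^{-\alpha})^{\mult\alpha}\\
&=\sum_{(b',b)\in\mathfrak B_\lambda\times\bB_{\mathrm{sf}}}(-q^{-1})^{d(\phi(b))}\bz^{\wt(b')+\rho-\wt(b)}.
\end{align*}
Thus the coefficient of $(-q^{-1})^k$ in $H_{\lambda+\rho}(\mu;q)$ is the number of pairs $(b',b)\in\mathfrak B_\lambda\times\bB_{\mathrm{sf}}$ with $\wt(b')-\wt(b)=\lambda-\mu$ and $d(\phi(b))=k$.
\end{Cor}

\begin{proof}
As in \cite{KL}, the first equality follows from Theorem \ref{thm-main} and the Weyl-Kac character formula. By Theorem \ref{thm-main}, the product over $\Delta^+$ equals $\prod_{\xi\in\mathbf R}(1-q^{-1}\bz^{-\wt(\xi)})$. Expanding it and using \eqref{eqn-multiset} gives the second equality.
\end{proof}

\begin{Rmk}
The formula in \cite{KL} is a sum over $\mathfrak B_\lambda\otimes\mathfrak B_\rho$, with coefficients $G_\rho(b;q)$ of which only the sum over each weight space is prescribed. In Corollary \ref{cor-CS} every coefficient is specified and there is no cancellation. Taking $\lambda=0$ and $q=-1$ and using \cite[Exercise 10.1]{Kac}, we see that $\sum_{b\in\bB_{\mathrm{sf}}}\bz^{\rho-\wt(b)}=\chi(V(\rho))$. So $\bB_{\mathrm{sf}}$ takes the place of $\mathfrak B_\rho$, although we do not claim a natural bijection between them.
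\end{Rmk}

\section{Applications}

In this section $\beta\in\Delta^+_{\min}$ has negative norm.

\subsection{Root multiplicities}

It is known that $\mult\beta$ is the number of semistable elements of weight $\beta$ \cite{BKT,TW}, and Tingley \cite{Ti} used this to estimate the multiplicities of indivisible roots. Theorem \ref{thm-free} gives the corresponding statement for divisible roots.

\begin{Cor}\label{cor-mult}
The multiplicity of $k\beta$ is the number of Lyndon words of total degree $k$ in the alphabet $\mathbf S[\beta]$. If $\sigma_k$ is the number of stable elements of degree $k$, then
\[ 1-\sum_{k\ge1}\sigma_kt^k=\prod_{k\ge1}(1-t^k)^{\mult k\beta}.\]
In particular, $\sigma_k$ does not depend on the convex order.
\end{Cor}

\begin{proof}
The first assertion is contained in Theorem \ref{thm-main}. By Theorem \ref{thm-free}, the generating series of $\bB[\beta]$ is $(1-\sum\sigma_kt^k)^{-1}$. Compare this with \eqref{eqn-ray}.
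\end{proof}

\begin{Exa}
Let $\mathfrak g$ have Cartan matrix $\left(\begin{smallmatrix}2&-3\\-3&2\end{smallmatrix}\right)$, and let $\beta=\alpha_1+\alpha_2$. The Serre relations do not affect the weights $\beta,2\beta,3\beta$, so their multiplicities are $1,1,3$, as in the free Lie algebra on two generators. Corollary \ref{cor-mult} gives $(\sigma_1,\sigma_2,\sigma_3)=(1,1,2)$. Call these stable elements $a$, $b$ and $c,c'$, with $a<b$. The semistable elements of degree $3$ are
\[ a\star a\star a,\qquad a\star b,\qquad b\star a,\qquad c,\qquad c',\]
with $d=1,1,2,1,1$. The root elements among them are $a\star b$, $c$ and $c'$. With $u=1-q^{-1}$, the five elements contribute $4u+u^2$ to the sum in Theorem \ref{thm-main}. This is the coefficient of $t^3$ in
\[ (1+ut+ut^2+ut^3+\cdots)(1+ut^2+\cdots)(1+ut^3+\cdots)^3 .\]
\end{Exa}

\subsection{Semi-cuspidal modules}

Assume that the Cartan matrix is symmetric, and let $R(\nu)$ be the quiver Hecke algebras over $\mathbb C$ attached to an orientation of its diagram \cite{KhL,Ro}. By \cite{VV,Ro}, their indecomposable graded projective modules correspond, up to shift, to the elements of $\bB$, and the induction product $\circ$ corresponds to multiplication. Let $M(b)$ be the simple head of the projective module attached to $b$. We ignore grading shifts. By adjunction, the multiplicity of $M(b_1)\boxtimes\cdots\boxtimes M(b_k)$ in the restriction of $M(b)$ is the value of $m^b_{b_1,\dots,b_k}$ at $v=1$.

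Let $\theta$ be adapted to $(\beta,n\hgt\beta)$. An $R(n\beta)$-module is \emph{semi-cuspidal} if its restriction to $R(\mu)\otimes R(n\beta-\mu)$ vanishes whenever $\theta(\mu)>0$. For $n>0$, it is \emph{cuspidal} if the restriction also vanishes whenever $\theta(\mu)=0$ and $\mu\ne0,n\beta$; compare \cite{TW}. By positivity, this restriction of $M(b)$ is nonzero exactly when $\mu\in L(b^*)$. Hence $M(b)$ is semi-cuspidal if and only if $b$ is semistable. By \eqref{eqn-closed} and Proposition \ref{prop-factor}(1), it is cuspidal if and only if $b$ is stable.

\begin{Cor}
Let $M_1,\dots,M_k$ be simple graded cuspidal modules whose weights are multiples of $\beta$. Then $M_1\circ\cdots\circ M_k$ has a simple head. Every simple graded semi-cuspidal module whose weight is a multiple of $\beta$ is obtained in this way from exactly one sequence $(M_1,\dots,M_k)$.
\end{Cor}

\begin{proof}
Write $M_j=M(c_j)$. By the shuffle formula for characters \cite{KhL}, the induced module is semi-cuspidal. So each of its simple quotients is $M(b)$ for some $b\in\bB[\beta]$. By Frobenius reciprocity, the multiplicity of $M(b)$ in the head is at most the value of $m^b_{c_1,\dots,c_k}$ at $v=1$. By Theorem \ref{thm-free}, this value is $1$ for $b=c_1\star\cdots\star c_k$ and $0$ for every other $b\in\bB[\beta]$. Hence the head is $M(c_1\star\cdots\star c_k)$. The last assertion is the freeness of the monoid $\bB[\beta]$.
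\end{proof}

\end{document}
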